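\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\oS}{\overline{\mathbf S}}
\newcommand{\D}{\mathsf D}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
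\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{hypQ}{Hypothesis Q}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Conditional Limit Laws without Tail Assumptions]{Conditional Limit Laws without Tail Assumptions for Absorbing Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums $S_nf$ along an absorbing Markov chain on a general state space, started at a point and conditioned to survive until time $n$. We compare $S_nf$ with a sum of $n$ independent variables distributed as $f$ under the quasi-ergodic measure. The Kolmogorov distance between the two sums tends to zero for every $f$ of infinite variance if and only if the $Q$-process is unlikely to remain in a small set for two consecutive steps. Nothing is assumed about the tails of $f$. The proof gives a coupling of the whole partial-sum paths. A local form of the criterion holds for all the chains considered by Bassols Cornudella and Castro. It extends their stable laws from negative powers of a distance to the full domains of attraction, in functional form and with a converse. We also answer negatively their question on convergence of conditional means.
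\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Markov chain that is eventually absorbed may still live for a long time, and its statistics during such a life are described by conditioning on survival. Let $X_n$ be such a chain on a space $M$, and let $\tau$ be its absorption time. Given an observable $f:M\to\R$, we are interested in the law of
$$
S_nf:=\sum_{j=0}^{n-1}f(X_j)\qquad\text{under}\qquad\PP_{x,n}:=\PP_x(\,\cdot\mid\tau>n).
$$

For independent, identically distributed summands the possible limits are classical~\cite{Feller}. A non-degenerate limit of $(S_nf-A_n)/B_n$ is stable, and it exists exactly when the law of the summands lies in a domain of attraction. Outside these domains there may be many different subsequential limits, or none. In this paper we determine when the conditioned chain reproduces all of this behaviour.

\subsection{Stable laws under survival conditioning}
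To first order, $S_nf/n$ is governed by the quasi-ergodic measure $\nu$. This is the stationary law of the $Q$-process, that is, of the chain conditioned never to be absorbed. Gaussian fluctuations for a broad class of continuous-time processes were obtained by O\c cafrain~\cite{Ocafrain}.

Bassols Cornudella and Castro~\cite{BC} proved conditional stable laws in the following setting. The space $M$ is compact, and the chain is irreducible and aperiodic with an $L^1$-continuous transition density. The observable is $f_\beta=d_M(\cdot,x_0)^{-\beta}$. The point $x_0$ satisfies a volume-growth and a Lebesgue-point condition, and lies outside the set $Z$ of states from which absorption occurs in bounded time. They obtain a totally skewed stable limit for tail index $\alpha<2$ and a Gaussian limit for $\alpha=2$. They also prove Poisson limits, and a central limit theorem for observables that are square integrable under the quasi-stationary measure $\mu$.

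Two recent papers concern related settings. Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti~\cite{AFGNV} study conditional limit theorems for open dynamical systems. Van Vuren and Sanders~\cite{VS} give non-asymptotic Poisson approximations for finite chains conditioned to avoid a set.

\subsection{Existing techniques}
Without absorption, stable limits for Markov chains were proved by Jara, Komorowski and Olla~\cite{JKO}. The result closest to ours is due to El Machkouri, Jakubowski and Voln\'y~\cite{EJV}. They consider a stationary chain whose operator has a spectral gap and is uniformly integrable in $L^2$ in the sense of Wu~\cite{Wu}. For observables in a domain of attraction of index $\alpha<2$, they find the same limit as for independent summands. In the version cited, the limit must be symmetric if $\alpha=1$, and the centring is random for $\alpha>1$ unless the operator is hyperbounded. They suggest that uniform integrability is the minimal condition of its kind. Spectral consequences of hyperboundedness and uniform integrability were established by Miclo~\cite{Miclo} and, building on work of Lotz and Mart\'inez, by Gl\"uck~\cite{Gluck}.

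For stationary mixing sequences, functional limit theorems in the domains of attraction are due to Tyran-Kami\'nska~\cite{TK} for $\alpha<2$, and to Shao~\cite{Shao}, after Bradley~\cite{Bradley}, for $\alpha=2$. Necessary and sufficient conditions on the summands were given by Samur~\cite{Samur84,Samur87} for certain $\phi$-mixing arrays, and by Gou\"ezel~\cite{Gouezel} for Gibbs--Markov maps. The chains considered here need not be $\phi$-mixing.

Our proofs use several known ideas. The comparison with the $Q$-process in total variation appears, under uniform assumptions, in the work of Champagnat and Villemonais~\cite{CV}. The martingale decomposition is that of Gordin and Lif\v sic~\cite{GL}. Separating large from small summands and smoothing with a concentration inequality goes back to Kolmogorov~\cite{Kolmogorov}. Our non-clustering condition is a relative of Leadbetter's condition $D'$~\cite{LLR}.

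\subsection{Brief statement of the main results}
Our standing assumption, Hypothesis~Q, is that the normalised killed kernel converges in total variation from each starting point at which its eigenfunction is positive. It involves no topology, rate or uniformity. Let $S_n^*f$ be a sum of $n$ independent variables distributed as $f$ under $\nu$. In its global form, the non-clustering condition on the stationary $Q$-process is
\begin{equation}\label{eq:global}
\lim_{\delta\to0}\ \sup_{0<\nu(A)\le\delta}\QQ_\nu(X_1\in A\mid X_0\in A)=0.
\end{equation}
\begin{enumerate}[label=(R\arabic*)]
\item Condition~\eqref{eq:global} holds if and only if every observable with $\nu(f^2)=\infty$ satisfies
$$
\sup_{t\in\R}\big|\PP_x(S_nf\le t\mid\tau>n)-\Prob(S_n^*f\le t)\big|\xrightarrow{n\to\infty}0
$$
(Theorems~\ref{thm:B} and~\ref{thm:D}). It is also equivalent to a coupling of the partial-sum paths for triangular arrays (Theorem~\ref{thm:A}).
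\item Under~\eqref{eq:global}, an observable of infinite variance has a non-degenerate conditional limit law if and only if it lies in a stable domain of attraction. The convergence is then functional. Observables in $L^2(\nu)$ satisfy a functional central limit theorem (Theorem~\ref{thm:C}).
\item These theorems have local versions, in which clustering is excluded only on a subset of $M$. For every chain in~\cite{BC}, they apply to all observables that are square integrable under $\mu$ near $Z$, and to all observables if $Z=\varnothing$ (Theorem~\ref{thm:E}). Some restriction near $Z$ is unavoidable (Example~\ref{ex:cluster}).
\end{enumerate}
These results contain the stable, Gaussian and Poisson limit laws of~\cite{BC}. To our knowledge, (R1) is new even for chains without absorption. All our statements are qualitative, and we obtain no rates of convergence.

Section~\ref{sec:results} states the results and Section~\ref{sec:examples} gives examples. Section~\ref{sec:Q} removes the conditioning and studies the return operator. Section~\ref{sec:coupling} constructs the coupling, and Section~\ref{sec:laws} deduces the limit laws. The converse statements are proved in Section~\ref{sec:necessity}. Appendix~\ref{app} answers a question from~\cite{BC}.

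\section{Setting and statements of the main results}\label{sec:results}

\subsection{Setting and standing hypothesis}
Let $M$ be a standard Borel space and $\cP$ a sub-Markov kernel on $M$. The chain $X_n$ moves according to $\cP$, and the missing mass is sent to an absorbing state $\partial$, reached at time $\tau$. All sets and observables are measurable, and observables are finite everywhere. We write $\TV(\gamma,\gamma'):=\sup_A|\gamma(A)-\gamma'(A)|$. The following hypothesis is in force throughout.

\begin{hypQ}
There exist $\lambda\in(0,1]$, a function $\eta:M\to[0,\infty)$ and a probability measure $\mu$ on $M$ such that $\cP\eta=\lambda\eta$, $\mu\cP=\lambda\mu$, $\mu(\eta)=1$ and
$$
\sup_{A\subset M}\big|\lambda^{-n}\cP^n(x,A)-\eta(x)\mu(A)\big|\xrightarrow{n\to\infty}0\quad\text{for every }x\in M_+:=\{\eta>0\}.
$$
\end{hypQ}

The $Q$-process is the Markov chain on $M_+$ with kernel
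$$
\cQ(x,\dd y):=\frac{\eta(y)}{\lambda\eta(x)}\cP(x,\dd y).
$$
It preserves the quasi-ergodic measure $\nu:=\eta\mu$. Its law with initial distribution $\gamma$ is denoted by $\QQ_\gamma$, and expectations by $\QQ_\gamma[\,\cdot\,]$. By Lemma~\ref{lem:erg} below, $\QQ_\nu$ is ergodic for the shift $\theta$.

Let $W\subset M_+$ satisfy $\nu(W)>0$. Set
$$
\nu_W:=\nu(\,\cdot\mid W),\qquad\QQ_W:=\QQ_{\nu_W},\qquad T:=\inf\{j\ge1:X_j\in W\}.
$$
The induced map $\theta^T$ preserves $\QQ_W$ and is ergodic. Moreover, Kac's formula holds (see~\cite[\S1.5]{Aaronson}): for every measurable $\Phi\ge0$ on path space,
\begin{equation}\label{eq:kac}
\nu(W)\,\QQ_W\Big[\sum_{j=0}^{T-1}\Phi\circ\theta^j\Big]=\QQ_\nu[\Phi].
\end{equation}

\begin{definition}
The set $W$ is \emph{non-clustering} if the following two conditions hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\omega(\delta):=\sup\{\QQ_W(X_T\in A\mid X_0\in A):A\subset W,\ 0<\nu_W(A)\le\delta\}$ tends to $0$ as $\delta\to0$, where $\sup\varnothing:=0$.
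\item\label{W2} $\QQ_W[T^2]<\infty$.
\end{enumerate}
An observable $f$ is \emph{tame outside $W$} if $\sum_{0<j<T}|f(X_j)|\in L^2(\QQ_W)$.
\end{definition}

\begin{remark}\label{rmk:global}
The main case is $W=M_+$. Then $T=1$, so \ref{W2} holds, every observable is tame, and \ref{W1} is~\eqref{eq:global}. The proof of Lemma~\ref{lem:operator} shows that~\eqref{eq:global} implies uniform integrability of $\cQ$ in $L^2(\nu)$, and the converse follows from the Cauchy--Schwarz inequality. Smaller sets $W$ are needed to cover all the chains of~\cite{BC}.
\end{remark}

\subsection{Main results}

\begin{notation}
Let $Y_0,Y_1,\dots$ be independent with law $\nu$. For $h:M\to\R^d$, put $S_k^*h:=\sum_{j<k}h(Y_j)$ and
$$
\bS_nh:=(S_kh)_{0\le k\le n},\qquad\oS_nh:=(S_kh-k\nu(h))_{0\le k\le n},
$$
the second when $h$ is integrable. The paths $\bS_n^*h$ and $\oS_n^*h$ are defined from $S_k^*h$ in the same way. For random paths $\mathbf U=(U_k)_{k\le n}$ and $\mathbf V=(V_k)_{k\le n}$, set $\|\mathbf U\|:=\max_k|U_k|$ and
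$$
\D(\mathbf U,\mathbf V):=\inf\EE\big[1\wedge\|\mathbf U-\mathbf V\|\big],
$$
where the infimum is over all couplings. We write $\mathbf U_n\Rightarrow\BB$ if the polygonal interpolation of $k/n\mapsto U_{n,k}$ converges in law to $\BB$ in $C([0,1],\R^d)$.
\end{notation}

The quantity $\D$ is the Wasserstein distance of a bounded metric, and we use its standard properties freely. It is at most $\TV$, with equality for integer-valued paths. It is subadditive over sums of independent paths. If $\mathbf V_n\Rightarrow\BB$, then $\mathbf U_n\Rightarrow\BB$ if and only if $\D(\mathbf U_n,\mathbf V_n)\to0$.

\subsubsection{Coupling with independent observations}

\begin{definition}
A \emph{$W$-array} is a sequence of functions $h_n:M\to\R^d$, vanishing outside $W$, such that
$$
\sup_n\,n\,\nu(1\wedge|h_n|^2)<\infty\qquad\text{and}\qquad\sqrt n\,h_n(y)\to0\ \text{ for every }y\in M.
$$
\end{definition}

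The second condition excludes the array $f/\sqrt n$, for which correlations affect the limiting variance.

\begin{maintheorem}\label{thm:A}
Let $W\subset M_+$ with $\nu(W)>0$, and let $x\in M_+$. The set $W$ is non-clustering if and only if, for every $W$-array $(h_n)$,
\begin{equation}\label{eq:coupling}
\D(\bS_nh_n,\bS_n^*h_n)\xrightarrow{n\to\infty}0,
\end{equation}
where $\bS_nh_n$ is considered under $\PP_{x,n}$.
\end{maintheorem}

Sufficiency is proved in Section~\ref{sec:coupling} and necessity in Section~\ref{sec:necessity}.

\begin{remark}
Let $W$ be non-clustering, and let $U_n\subset W$ satisfy $\1_{U_n}\to0$ pointwise and $\sup_nn\nu(U_n)<\infty$. Taking $h_n=\1_{U_n}$ shows that the sequence of visits to $U_n$ is asymptotic in total variation to a sequence of independent trials. In particular, the number of visits is asymptotically $\operatorname{Poi}(n\nu(U_n))$.
\end{remark}

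\subsubsection{Conditional limit laws}
In the next two theorems, $W$ is non-clustering, $f:M\to\R$ is tame outside $W$, $x\in M_+$, and the sums $S_kf$, $k\le n$, are considered under $\PP_{x,n}$.

\begin{maintheorem}\label{thm:B}
Suppose that $\nu(f^2)=\infty$.
\begin{enumerate}[label=(\roman*)]
\item We have $\displaystyle\sup_{t\in\R}\big|\PP_{x,n}(S_nf\le t)-\Prob(S_n^*f\le t)\big|\to0$.
\item If $A_n\in\R$ and $B_n>0$ are such that $(S_n^*f-A_n)/B_n$ is tight, then $\D(\bS_nf/B_n,\bS_n^*f/B_n)\to0$.
\end{enumerate}
\end{maintheorem}

Part (i) involves no normalisation. It therefore also covers lacunary tails, as in the St Petersburg game, and slowly varying tails, for which no limit law exists.

\begin{maintheorem}\label{thm:C}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\nu(f^2)<\infty$, then $\oS_nf/\sqrt n\Rightarrow\sigma_f\BB$, where $\BB$ is a standard Brownian motion and $\sigma_f\ge0$ does not depend on $x$.
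\item There exist $A_n\in\R$ and $B_n\to\infty$ for which $(S_nf-A_n)/B_n$ has a non-degenerate limit in law if and only if one of the following holds:
\begin{itemize}
\item $\nu(f^2)<\infty$ and $\sigma_f>0$;
\item $\nu(f^2)=\infty$ and the law of $f$ under $\nu$ lies in the domain of attraction of a stable law of index $\alpha\in(0,2]$.
\end{itemize}
\item In the second case, let $(S_n^*f-A_n)/B_n$ converge to a non-degenerate law, and let $(L_t)$ be the L\'evy process with this law at time $1$. Then, in the Skorokhod $J_1$ topology,
\begin{equation}\label{eq:J1}
\Big(\frac{S_{\lfloor nt\rfloor}f-\lfloor nt\rfloor A_n/n}{B_n}\Big)_{t\in[0,1]}\xrightarrow[d]{n\to\infty}(L_t)_{t\in[0,1]}.
\end{equation}
\end{enumerate}
\end{maintheorem}

Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:laws}.

\begin{remark}
In the coupling of Theorem~\ref{thm:B}(ii), the increments of the two paths differ by $o(B_n)$ in probability, uniformly in time. Hence, for $\alpha<2$, the point process $\sum_{j<n}\delta_{(j/n,\,f(X_j)/B_n)}$ has the same Poisson limit as for independent observations.
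\end{remark}

\subsubsection{Necessity of the non-clustering condition}
Condition~\ref{W1} is already forced by much weaker conclusions than~\eqref{eq:coupling}.

\begin{maintheorem}\label{thm:D}
Let $W\subset M_+$ with $\nu(W)>0$, let $x\in M_+$, and suppose that \ref{W1} fails.
\begin{enumerate}[label=(\roman*)]
\item There is a $W$-array $(\1_{U_n})$ such that $\PP_{x,n}(S_n\1_{U_n}=0)-e^{-n\nu(U_n)}$ does not tend to $0$.
\item There is an observable $f\ge0$, vanishing outside $W$ and with $\nu(f^2)=\infty$, for which the conclusion of Theorem~\ref{thm:B}(i) fails.
\item Let $\nu$ have no atoms in $W$, and let $\alpha\in(0,2)$. There is an observable $f\ge0$, vanishing outside $W$ and with $\nu(f>t)=t^{-\alpha}$ for large $t$, for which~\eqref{eq:J1} fails. If $\alpha<1$, then $S_nf/n^{1/\alpha}$ does not converge in law to the limit of $S_n^*f/n^{1/\alpha}$.
\end{enumerate}
\end{maintheorem}

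Theorem~\ref{thm:D} is proved in Section~\ref{sec:necessity}. For $1\le\alpha<2$, part (iii) concerns only the functional limit. We do not know whether, in that range, convergence at a single time for all observables in the domain of attraction implies~\ref{W1}.

\subsubsection{Chains on a compact space}
Hypothesis~H of~\cite{BC} concerns a compact metric space $M$ with a fully supported probability measure $\rho$. It requires that $x\mapsto\dd\cP(x,\cdot)/\dd\rho$ exists and is continuous into $L^1(\rho)$. It also requires that $\rho(M\setminus Z)>0$ and that the chain is irreducible and aperiodic on $M\setminus Z$, where
$$
Z:=\{x:\cP^k(x,M)=0\text{ for some }k\ge1\}.
$$

\begin{maintheorem}\label{thm:E}
Assume Hypothesis~H. Then Hypothesis~Q holds with $M_+=M\setminus Z$, and $W=\{\eta\ge c\}$ is non-clustering whenever $c>0$ and $\nu(W)>0$. If $\mu(f^2\1_O)<\infty$ for some open set $O\supset Z$, then $f$ is tame outside such a set $W$. Thus Theorems~\ref{thm:B} and~\ref{thm:C} apply to $f$ for every $x\in M\setminus Z$. If $Z=\varnothing$, they apply to every observable.
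\end{maintheorem}

The observable $f_\beta$ of~\cite{BC} is bounded near $Z$, so it is a special case. Theorem~\ref{thm:E} is proved in the next section.

\section{Examples satisfying Hypothesis Q}\label{sec:examples}

We use two published consequences of Hypothesis~H; see~\cite{CLOR} and \cite[Theorem~4.3 and Lemma~4.6]{BC}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There are $\lambda,\eta,\mu$ as in Hypothesis~Q, with $\eta$ continuous and $\{\eta=0\}=Z$. The convergence in Hypothesis~Q is uniform in $x\in M$.
\item\label{F2} If $A\subset M\setminus Z$ and $\nu(A)\to0$, then $\sup_{z\in M}\cP(z,A)\to0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $W=\{\eta\ge c\}$ with $\nu(W)>0$. Define the positive operators $\cK_mg:=\lambda^{-m}\cP^m(\1_{W^c}g)$ and $\cK:=\cK_1$. Then $\cK^{rm}1\le\cK_m^r1$. By \ref{F1}, as $m\to\infty$,
$$
\cK_m^r1\longrightarrow\eta\,\nu(W^c)^{r-1}\mu(W^c)\quad\text{uniformly on }M.
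$$
Choosing first $r$ and then $m$ large gives $\|\cK^{rm}1\|_\infty<1$. Hence $\|\cK^j1\|_\infty\le C\vartheta^j$ for some $\vartheta<1$. For $y\in W$, we obtain $\QQ_y(T>j)=\cK^j\eta(y)/\eta(y)\le C'\vartheta^j$, which proves~\ref{W2}. For $y\in W$, $A\subset W$ and $m\ge1$,
$$
\QQ_y(X_T\in A)\le C'\vartheta^m+\sum_{j=1}^m\cQ^j(y,A)\le C'\vartheta^m+\frac{m\|\eta\|_\infty}{c\lambda^m}\sup_z\cP(z,A).
$$
Together with \ref{F2}, this proves~\ref{W1}.

By compactness, we may take $c$ so small that $W^c\subset O$ and $\nu(W)>0$. Then $u:=|f|\1_{W^c}\in L^2(\mu)$. Kac's formula with $\Phi=u(X_0)\sum_{i<T}u(X_i)$ gives
$$
\nu(W)\,\QQ_W\Big[\Big(\sum_{j<T}u(X_j)\Big)^2\Big]\le2\QQ_\nu[\Phi]\le2\sum_{i\ge0}\mu\big(u\,\cK^i(\eta u)\big).
$$
By Cauchy--Schwarz and $\mu\cK\le\mu$, we have $\mu((\cK^iv)^2)\le\|\cK^i1\|_\infty\,\mu(v^2)$ for every $v\in L^2(\mu)$. The series therefore converges, and $f$ is tame outside $W$.
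\end{proof}

If $\cQ$ is compact on $L^2(\nu)$, then~\eqref{eq:global} holds, because $\1_A/\nu(A)^{1/2}$ tends weakly to $0$ as $\nu(A)\to0$. Our theorems then apply to every observable. This is the case in the first two examples.

\begin{example}[Singularities on the absorbing boundary]
Observe, at integer times, a Brownian motion killed on leaving a smooth bounded domain $G$. Hypothesis~H holds with $Z=\partial G$ by~\cite[\S3]{BC}. Here $\mu\propto\varphi\,\dd y$ and $\nu\propto\varphi^2\,\dd y$, where $\varphi$ is the first Dirichlet eigenfunction. The operator $\cQ$ is unitarily equivalent to a multiple of the Dirichlet heat operator, so it is compact.

For $f=\operatorname{dist}(\cdot,\partial G)^{-\beta}$ on $G$, Hopf's lemma gives $\nu(f>t)\sim Ct^{-3/\beta}$. We obtain a stable limit of index $3/\beta$ for $\beta\ge3/2$, and a central limit theorem for $\beta<3/2$. Note that $f\notin L^2(\mu)$ for $\beta\ge1$.
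\end{example}

\begin{example}[A non-compact state space]
Observe, at integer times, the Ornstein--Uhlenbeck process with generator $\partial_y^2-y\partial_y$ on $(0,\infty)$, killed at $0$. Let $g_n$ be the centred Gaussian density of variance $1-e^{-2n}$. By reflection,
$$
\cP^n(x,\dd y)=\big(g_n(y-e^{-n}x)-g_n(y+e^{-n}x)\big)\,\dd y.
$$
Thus Hypothesis~Q holds with $\lambda=e^{-1}$, $\eta(x)=\sqrt{2/\pi}\,x$ and $\mu(\dd y)=ye^{-y^2/2}\,\dd y$. The operator $\cQ$ is unitarily equivalent to a multiple of the Mehler operator on odd functions, so it is compact.
\end{example}

\begin{example}[No absorption]
Every aperiodic positive Harris chain satisfies Hypothesis~Q with $\lambda=1$ and $\eta=1$. For such chains, Theorem~\ref{thm:C} gives the stable laws of~\cite{EJV} from every starting point, with deterministic centring and with no symmetry or hyperboundedness assumption. Theorem~\ref{thm:D} shows in what sense uniform integrability is minimal. The Harris property is not assumed in~\cite{EJV}.
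\end{example}

\begin{example}[Clustering near $Z$]\label{ex:cluster}
Let $M=\{o,z\}\cup\{y_k,y_k':k\ge1\}$, where $y_k,y'_k\to z$ and all points other than $z$ are isolated. Let $\rho$ charge exactly the isolated points. The only non-zero transition probabilities within $M$ are
$$
\cP(o,\{o\})=\frac12,\qquad\cP(o,\{y_k\})=\frac1{4k^2},\qquad\cP(y_k,\{y_k'\})=\cP(y_k',\{o\})=\frac1k.
$$
Hypothesis~H holds with $Z=\{z\}$. The eigenvalue equations give
$$
\nu(\{y_k\})=\nu(\{y_k'\})=\frac{\nu(\{o\})}{4\lambda^3k^4}.
$$
Fix $\alpha\in(0,2]$, and set $f(y_k)=-f(y'_k)=k^{3/\alpha}$ and $f(o)=f(z)=0$. The law of $f$ is symmetric and $\nu(f>t)\sim Ct^{-\alpha}$, so it lies in a domain of attraction. However, the sum telescopes under $\PP_{o,n}$, giving $|S_nf|\le|f(X_{n-1})|$. The right-hand side is tight by the proof of Lemma~\ref{lem:transfer}. Hence the condition near $Z$ cannot be dropped from Theorem~\ref{thm:E}.
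\end{example}

\section{The \texorpdfstring{$Q$}{Q}-process and the return operator}\label{sec:Q}

We first replace the conditioned chain by the stationary $Q$-process. We then extract from \ref{W1} the operator estimates used in the rest of the paper.

\subsection{Removing the conditioning}

\begin{lemma}\label{lem:erg}
For every probability measure $\gamma$ on $M_+$, we have $\TV(\gamma\cQ^n,\nu)\to0$. Moreover,
$$
\beta_n:=\int\TV(\cQ^n(y,\cdot),\nu)\,\nu(\dd y)\xrightarrow{n\to\infty}0.
$$
In particular, $\QQ_\nu$ is mixing.
\end{lemma}

\begin{proof}
For $x\in M_+$ and $c>0$, Hypothesis~Q gives, uniformly in $A$,
$$
\cQ^n(x,A)\ge\frac{\cP^n((\eta\wedge c)\1_A)(x)}{\lambda^n\eta(x)}\longrightarrow\mu((\eta\wedge c)\1_A)\ge\nu(A)-\mu((\eta-c)^+).
$$
Letting $c\to\infty$ shows that $\TV(\cQ^n(x,\cdot),\nu)\to0$. The claims follow by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:transfer}
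Let $x\in M_+$, and let $h_n:M\to\R^d$ tend to $0$ pointwise. The $\D$-distance between the laws of $\bS_nh_n$ under any two of $\PP_{x,n}$, $\QQ_\nu$ and $\QQ_W$ tends to $0$.
\end{lemma}

\begin{proof}
Put $p_k:=\lambda^{-k}\cP^k1$. Then $p_k\le\lambda^{-k}$, and $p_k\to\eta$ on $M_+$. Under $\PP_{x,n}$, the law of $X_j$ is
$$
\lambda^{-j}\cP^j(x,\dd y)\,p_{n-j}(y)/p_n(x).
$$
For fixed $j$, this converges in total variation to $\cQ^j(x,\cdot)$ by Scheff\'e's lemma. The law of $X_{n-j}$ converges in total variation to $p_j\mu$ by Hypothesis~Q. Hence $h_n(X_j)$ and $h_n(X_{n-j})$ tend to $0$ in probability. By Lemma~\ref{lem:erg}, the same holds under $\QQ_\nu$ and $\QQ_W$. For fixed $k$, we may therefore discard the summands with index outside $[k,n-k]$, and it remains to compare the laws of $(X_k,\dots,X_{n-k})$.

On $\sigma(X_0,\dots,X_{n-k})$, the measures $\PP_{x,n}$ and $\QQ_x$ have the densities
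$$
\lambda^{k-n}p_k(X_{n-k})/p_n(x)\qquad\text{and}\qquad\lambda^{k-n}\eta(X_{n-k})/\eta(x)
$$
with respect to $\PP_x$, where functions vanish at $\partial$. Their total variation distance on this $\sigma$-algebra is thus
$$
\QQ_x\Big[\Big(1-\frac{\eta(x)}{p_n(x)}\,\frac{p_k}{\eta}(X_{n-k})\Big)^+\Big]\xrightarrow{n\to\infty}\nu\big((1-p_k/\eta)^+\big).
$$
The limit tends to $0$ as $k\to\infty$. Finally, the laws of $(X_j)_{j\ge k}$ under $\QQ_\gamma$ and $\QQ_\nu$ are at distance $\TV(\gamma\cQ^k,\nu)$. For $\gamma=\delta_x$ and $\gamma=\nu_W$, this also tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{The return operator}
Under $\QQ_W$, let $0=T_0<T_1<\cdots$ be the times spent in $W$. Then $\xi_i:=X_{T_i}$ is a stationary ergodic Markov chain with marginal $\nu_W$. We denote its transition operator by $\cR$. The symbols $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu_W)$ or $L^2(\QQ_W)$, and $L^2_0$ is the mean-zero subspace of $L^2(\nu_W)$. Constants $C$ may depend on the chain and on $W$.

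We need the following result from~\cite[Corollary~2.3]{Gluck}. \emph{Consider a positive operator of spectral radius at most $1$ on $L^2$ of a finite measure space. If it maps the positive part of the unit ball to a family whose squares are uniformly integrable, then its essential spectral radius is smaller than $1$.}

\begin{lemma}\label{lem:operator}
Assume \ref{W1}, and set $\kappa(\delta):=\delta^{1/4}+4\,(2\omega(2\sqrt\delta))^{1/2}$.
\begin{enumerate}[label=(\roman*)]
\item For $v\in L^2(\nu_W)$, we have $\|\cR v\|_2\le\kappa(\nu_W(v\ne0))\,\|v\|_2$.
\item If $(v_n)$ is bounded in $L^2(\nu_W)$ and tends to $0$ in measure, then $\|\cR v_n\|_2\to0$.
\item The operator $I-\cR$ has a bounded inverse on $L^2_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the level-set argument familiar from Cheeger's inequality. If $w\ge0$ and $\nu_W(w>0)\le\delta$, then
$$
\|w(\xi_0)\wedge w(\xi_1)\|_2^2=\int_0^\infty2t\,\QQ_W\big(w(\xi_0)>t,\ w(\xi_1)>t\big)\,\dd t\le\omega(\delta)\|w\|_2^2.
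$$
Writing a product as the minimum times the maximum and applying Cauchy--Schwarz, we get
\begin{equation}\label{eq:cheeger}
\langle w,\cR w\rangle\le(2\omega(\delta))^{1/2}\|w\|_2^2.
\end{equation}

Now let $u,v\ge0$ have norm at most $1$, with $\nu_W(v>0)\le\delta\le1$. Put $u':=u\1_{\{u>\delta^{-1/4}\}}$. Then
$$
\langle u-u',\cR v\rangle\le\delta^{-1/4}\nu_W(v)\le\delta^{1/4}.
$$
The function $w:=u'+v$ has norm at most $2$ and is supported on a set of measure at most $2\sqrt\delta$. Since $\langle u',\cR v\rangle\le\langle w,\cR w\rangle$, inequality~\eqref{eq:cheeger} yields $\langle u,\cR v\rangle\le\kappa(\delta)$. This proves (i). Part (ii) follows because $\|\cR v_n\|_2\le\e+\kappa(\nu_W(|v_n|>\e))\|v_n\|_2$ for every $\e>0$.

Exchanging the roles of $u$ and $v$ gives $\|\1_A\cR v\|_2\le\kappa(\nu_W(A))\|v\|_2$ for every set $A$. So the quoted result applies, and $I-\cR$ is Fredholm of index $0$. If $\cR v=v$, then $\|v(\xi_1)-v(\xi_0)\|_2=0$, and $v$ is constant by ergodicity. The range of $I-\cR$ therefore has codimension $1$. It is contained in $L^2_0$, so it equals $L^2_0$. This proves (iii).
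\end{proof}

Let $F\in L^2(\QQ_W)$ be a function of $(X_0,\dots,X_T)$ with mean zero, and put $F_i:=F\circ\theta^{T_{i-1}}$ for $i\ge1$.

\begin{lemma}\label{lem:mart}
Assume \ref{W1}. There is $u\in L^2_0$ such that $\Delta_i:=F_i+u(\xi_i)-u(\xi_{i-1})$ is a stationary ergodic martingale difference sequence. Moreover, with $C$ independent of $F$ and $n$,
\begin{equation}\label{eq:max}
\QQ_W\Big[\max_{l\le n}|F_1+\dots+F_l|^2\Big]\le Cn\|F\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(y):=\QQ_y[F]$ and $u:=(I-\cR)^{-1}\psi$, so that $\|u\|_2\le C\|F\|_2$. The conditional mean of $\Delta_i$ given the path up to time $T_{i-1}$ is $(\psi+\cR u-u)(\xi_{i-1})=0$. Now apply Doob's inequality and the bound $\QQ_W[\max_{l\le n}u(\xi_l)^2]\le(n+1)\|u\|_2^2$.
\end{proof}

\subsection{Observables of finite variance}
We use the martingale central limit theorem in the following form~\cite[Ch.~7, Theorem~1.4]{EK}. \emph{Let $(\Delta_{n,i})$ be an array of martingale differences in $\R^d$. Suppose that, for every $t>0$, we have $\EE\max_{i\le nt}|\Delta_{n,i}|\to0$ and $\sum_{i\le nt}\Delta_{n,i}\Delta_{n,i}^\top\to t\Sigma$ in probability. Then the partial-sum paths converge to a Brownian motion with covariance $\Sigma$.}

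Put $N_k:=S_k\1_W$. Under $\QQ_W$, the time $T_{N_k}$ is the first time $j\ge k$ with $X_j\in W$. By the ergodic theorem,
\begin{equation}\label{eq:time}
\max_{k\le n}|N_k-k\nu(W)|/n\to0\quad\QQ_W\text{-almost surely}.
\end{equation}

\begin{proposition}\label{prop:clt}
Let $W$ be non-clustering and let $f\in L^2(\nu)$ be tame outside $W$. There is $\sigma_f\ge0$ such that $\oS_nf/\sqrt n\Rightarrow\sigma_f\BB$ under each of $\PP_{x,n}$, $\QQ_\nu$ and $\QQ_W$. If $\sigma_f=0$, then $(S_nf-n\nu(f))/B_n\to0$ in probability for every sequence $B_n\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may work under $\QQ_W$. Put $\bar f:=f-\nu(f)$ and
$$
F:=\sum_{j<T}\bar f(X_j),\qquad G:=\sum_{j<T}|\bar f(X_j)|.
$$
Tameness and \ref{W2} give $G\in L^2$, and~\eqref{eq:kac} gives $\QQ_W[F]=0$. With $u$ and $\Delta_i$ from Lemma~\ref{lem:mart},
\begin{equation}\label{eq:decomp}
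S_k\bar f=\sum_{i\le N_k}\Delta_i+u(\xi_0)-u(\xi_{N_k})-\sum_{k\le j<T_{N_k}}\bar f(X_j).
\end{equation}
The maximum of $n$ identically distributed square-integrable variables is $o(\sqrt n)$ in $L^2$. Applying this to $u$ and $G$ shows that the last three terms are $o(\sqrt n)$ in probability, uniformly in $k\le n$. The martingale central limit theorem and~\eqref{eq:time} give the convergence, with $\sigma_f^2=\nu(W)\|\Delta_1\|_2^2$.

If $\sigma_f=0$, then~\eqref{eq:decomp} has the form $S_n\bar f=u(X_0)-\Phi\circ\theta^n$, where $\Phi$ is finite $\QQ_\nu$-almost surely. This sequence is tight because $\QQ_W\le\QQ_\nu/\nu(W)$.
\end{proof}

\section{Coupling with independent observations}\label{sec:coupling}

In this section $W$ is non-clustering, and the chain is considered under $\QQ_\nu$ unless we say otherwise. Limits in $n$ may be taken along a subsequence.

The independent sequence $(Y_j)$ is itself the stationary $Q$-process of the kernel $(y,A)\mapsto\nu(A)$. For that kernel, $T$ is geometric and $\omega(\delta)\le\delta$, so $W$ is non-clustering. Every result below therefore also applies to $(Y_j)$.

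\subsection{Small values}

\begin{lemma}\label{lem:small}
Let $(g_n)$ be a $W$-array with $\sup_nn\nu(|g_n|^2)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item With $C$ independent of the array, $\limsup_n\QQ_\nu[1\wedge\|\oS_ng_n\|]\le C\limsup_n(n\nu(|g_n|^2))^{1/2}$.
\item If also $\|g_n\|_\infty\to0$ and $n\nu(g_ng_n^\top)\to\Sigma$, then $\oS_ng_n\Rightarrow\BB$, a Brownian motion with covariance $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may work under $\QQ_W$. The functions $\sqrt n\,g_n$ are bounded in $L^2(\nu_W)$ and tend to $0$ pointwise. Lemma~\ref{lem:operator}(ii) gives
\begin{equation}\label{eq:Rg}
\sqrt n\,\|\cR g_n\|_2\to0,\qquad\text{and hence}\qquad\sqrt n\,\nu_W(g_n)\to0.
\end{equation}
Since $g_n$ vanishes outside $W$,
$$
S_kg_n-k\nu(g_n)=\sum_{i<N_k}\big(g_n(\xi_i)-\nu_W(g_n)\big)+\nu_W(g_n)\big(N_k-k\nu(W)\big).
$$
By~\eqref{eq:Rg} and Proposition~\ref{prop:clt} for $f=\1_W$, the last term tends to $0$ in probability, uniformly in $k\le n$. As $N_k\le n$, part (i) follows from~\eqref{eq:max}.

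For (ii), consider the martingale differences $\Delta_{n,i}:=g_n(\xi_i)-\cR g_n(\xi_{i-1})$, which are bounded by $2\|g_n\|_\infty$. We have
$$
\sum_{i<l}\big(g_n(\xi_i)-\nu_W(g_n)\big)=\sum_{i=1}^l\Delta_{n,i}+\sum_{i<l}\big(\cR g_n(\xi_i)-\nu_W(g_n)\big)+g_n(\xi_0)-g_n(\xi_l).
$$
By~\eqref{eq:max} and~\eqref{eq:Rg}, all terms after the martingale tend to $0$ in probability, uniformly in $l\le n$.

It remains to compute the quadratic variation. The $L^1$-distance between $\sum_{1\le i\le nt}\Delta_{n,i}\Delta_{n,i}^\top$ and $\sum_{1\le i\le nt}(g_ng_n^\top)(\xi_i)$ is at most
$$
nt\big(2\|g_n\|_2\|\cR g_n\|_2+\|\cR g_n\|_2^2\big)\to0.
$$
The mean of the second sum tends to $t\Sigma/\nu(W)$. By~\eqref{eq:max}, its entries have variance at most $Cnt\|g_n\|_\infty^2\|g_n\|_2^2\to0$. The martingale central limit theorem and the time change~\eqref{eq:time} conclude the proof.
\end{proof}

\subsection{Large values}

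\begin{lemma}\label{lem:large}
Let $b:M\to\R^d$ and suppose that $U:=\{b\ne0\}\subset W$. For every $m\ge1$,
$$
\TV\big((b(X_j))_{j<m},(b(Y_j))_{j<m}\big)\le Cm\nu(U)\big(m\nu(U)+\kappa(\nu_W(U))\big).
$$
\end{lemma}

\begin{proof}
We may assume that $0<p:=m\nu(U)\le1$. Define a probability measure $\Lambda$ on $(\R^d)^m$ as follows. With probability $1-p$, all entries vanish. Otherwise a single, uniformly chosen entry is non-zero, and it has the law of $b$ under $\nu(\,\cdot\mid U)$.

Let $V$ be the number of $j<m$ with $X_j\in U$. The law of $(b(X_j))_{j<m}$ gives mass at least $1-p$ to the zero vector. On vectors with exactly one non-zero entry it is dominated by $\Lambda$. Its distance from $\Lambda$ is therefore
$$
p-\QQ_\nu(V=1)=\QQ_\nu[V\1_{\{V\ge2\}}]\le2\QQ_\nu[(V-1)^+].
$$
The variable $(V-1)^+$ counts the visits to $U$ that are followed by another one before time $m$. Consequently,
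$$
\QQ_\nu[(V-1)^+]\le m\nu(W)\sum_{i=1}^m\langle\1_U,\cR^i\1_U\rangle.
$$
On the other hand,
$$
\sum_{i=1}^m\cR^i\1_U=m\nu_W(U)+(I-\cR^m)(I-\cR)^{-1}\big(\cR\1_U-\nu_W(U)\big).
$$
By Lemma~\ref{lem:operator}, the last term has norm at most $C\kappa(\nu_W(U))\nu_W(U)^{1/2}$. So the distance from $\Lambda$ is at most $Cp\,(p+\kappa(\nu_W(U)))$. For $(Y_j)$ the same argument gives the bound $p^2$, since $V\1_{\{V\ge2\}}\le V(V-1)$.
\end{proof}

\subsection{Independence of small and large values}
We now combine the two approximations. The law of the large values need not converge or be tight.

\begin{proposition}\label{prop:joint}
Let $(g_n)$ and $\BB$ be as in Lemma~\ref{lem:small}(ii), with $\BB$ independent of $(Y_j)$. Put $\mathbf B_n:=(\BB(k/n))_{k\le n}$. Let $b_n:M\to\R^d$ vanish outside $W$ and satisfy $n\nu(b_n\ne0)\le K$ for some $K\ge1$. Then
$$
\D\big(\bS_nb_n+\oS_ng_n,\ \bS_n^*b_n+\mathbf B_n\big)\xrightarrow{n\to\infty}0.
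$$
\end{proposition}

\begin{proof}
Fix an integer $L\ge2K$. We proceed in three steps.

\step{1}{We reduce to $L$ independent blocks.}
Let $m:=\lfloor n/L\rfloor$, $q:=\lfloor\sqrt n\rfloor$ and $I_\ell:=\{(\ell-1)m,\dots,\ell m-q-1\}$ for $1\le\ell\le L$. Define the paths
$$
\mathbf b^\ell:=\Big(\sum_{j\in I_\ell,\,j<k}b_n(X_j)\Big)_{k\le n},\qquad\mathbf g^\ell:=\Big(\sum_{j\in I_\ell,\,j<k}\big(g_n(X_j)-\nu(g_n)\big)\Big)_{k\le n}.
$$
The omitted times form $L$ intervals of length $o(n)$. With probability tending to $1$, the chain avoids $\{b_n\ne0\}$ at these times. Their contribution to $\oS_ng_n$ tends uniformly to $0$ in probability, by Lemma~\ref{lem:small}(ii) and the continuity of $\BB$.

By the Markov property, the joint law of the $L$ blocks is within $L\beta_{q+1}\to0$, in total variation, of the product of their laws. From now on we take the pairs $(\mathbf b^\ell,\mathbf g^\ell)$ to be independent, keeping the law of each pair. Then
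\begin{equation}\label{eq:blocks}
\D\Big(\bS_nb_n+\oS_ng_n,\ \sum_\ell(\mathbf b^\ell+\mathbf g^\ell)\Big)\to0\qquad\text{and}\qquad\D\Big(\sum_\ell\mathbf g^\ell,\mathbf B_n\Big)\to0.
\end{equation}
Moreover, $\|\mathbf g^\ell\|$ converges in law to $L^{-1/2}\|\BB\|_\infty$, and $\Prob(\mathbf b^\ell\ne0)\le K/L\le1/2$.

\step{2}{We resample the small values in each block that contains a large value.}
If $\mathbf b^\ell=0$, put $\tilde{\mathbf g}^\ell:=\mathbf g^\ell$. Otherwise, let $\tilde{\mathbf g}^\ell$ be an independent sample from the law of $\mathbf g^\ell$ given $\mathbf b^\ell=0$. The conditional law of $\tilde{\mathbf g}^\ell$ is the same for all values of $\mathbf b^\ell$. Hence $\sum_\ell\tilde{\mathbf g}^\ell$ is independent of $\sum_\ell\mathbf b^\ell$.

For $s>0$, we have $\Prob(\|\tilde{\mathbf g}^\ell\|>s)\le2\Prob(\|\mathbf g^\ell\|>s)$ and
$$
1\wedge\|\mathbf g^\ell-\tilde{\mathbf g}^\ell\|\le2s\1_{\{\mathbf b^\ell\ne0\}}+\1_{\{\|\mathbf g^\ell\|>s\}}+\1_{\{\|\tilde{\mathbf g}^\ell\|>s\}}.
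$$
Taking $s=L^{-1/4}$ and summing over $\ell$ gives
\begin{equation}\label{eq:resample}
\limsup_n\EE\Big[1\wedge\Big\|\sum_\ell(\mathbf g^\ell-\tilde{\mathbf g}^\ell)\Big\|\Big]\le\e_L:=2KL^{-1/4}+3L\,\Prob\big(\|\BB\|_\infty\ge L^{1/4}\big).
\end{equation}
Since $\|\BB\|_\infty$ has Gaussian tails, $\e_L\to0$ as $L\to\infty$.

\step{3}{We compare the two independent parts separately.}
Apply Lemma~\ref{lem:large} to each block, and note that the omitted times are negligible for $(Y_j)$ as well. This gives
$$
\limsup_n\TV\Big(\sum_\ell\mathbf b^\ell,\ \bS_n^*b_n\Big)\le CK^2/L.
$$
By~\eqref{eq:blocks} and~\eqref{eq:resample}, $\limsup_n\D(\sum_\ell\tilde{\mathbf g}^\ell,\mathbf B_n)\le\e_L$. Independence allows us to add these two bounds. Using~\eqref{eq:blocks} and~\eqref{eq:resample} once more, the upper limit of the distance in the statement is at most $2\e_L+CK^2/L$. Let $L\to\infty$.
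\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:A}]
By Lemma~\ref{lem:transfer}, it is enough to prove~\eqref{eq:coupling} under $\QQ_\nu$. We show that every subsequence has a further subsequence along which it holds.

Let $K:=\sup_nn\nu(1\wedge|h_n|^2)$. For integers $r\ge1$, put
$$
v_n(r):=n\nu\big(|h_n|^2\1_{\{|h_n|\le1/r\}}\big)\le K.
$$
After extraction, $v_n(r)\to v(r)$ for every $r$. The numbers $v(r)$ decrease to a limit $v(\infty)$. Choose $r_n\to\infty$ so slowly that $v_n(r_n)\to v(\infty)$, and set $g_n:=h_n\1_{\{|h_n|\le1/r_n\}}$. After a further extraction, $n\nu(g_ng_n^\top)$ converges, so Lemma~\ref{lem:small}(ii) applies to $(g_n)$.

Fix $r$, and put $b_n:=h_n\1_{\{|h_n|>1/r\}}$ and $e_n:=h_n-b_n-g_n$. Then
$$
n\nu(b_n\ne0)\le Kr^2\qquad\text{and}\qquad n\nu(|e_n|^2)\to v(r)-v(\infty).
$$
We have the decomposition
$$
\bS_nh_n=(\bS_nb_n+\oS_ng_n)+\oS_ne_n+\big(k\nu(g_n+e_n)\big)_{k\le n}.
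$$
The same holds for $\bS_n^*h_n$, with the same deterministic term. Proposition~\ref{prop:joint} approximates the first term in both decompositions by $\bS_n^*b_n+\mathbf B_n$. Lemma~\ref{lem:small}(i) controls the second term in both. Therefore
$$
\limsup_n\D(\bS_nh_n,\bS_n^*h_n)\le C\big(v(r)-v(\infty)\big)^{1/2},
$$
and the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

\section{Conditional stable and Gaussian laws}\label{sec:laws}

To pass from the coupling to the Kolmogorov distance, we use Esseen's concentration inequality (see~\cite[Ch.~III, \S2]{Petrov}). \emph{There is an absolute constant $C$ such that, with $\zeta:=f(Y_0)-f(Y_1)$, for all $B>0$ and $n\ge1$,}
\begin{equation}\label{eq:esseen}
\sup_t\Prob(t\le S_n^*f\le t+B)\le C\big(n\,\EE[1\wedge\zeta^2/B^2]\big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\chi(B):=\nu(1\wedge f^2/B^2)$. This function is continuous, positive and non-increasing, and it tends to $0$ as $B\to\infty$. Since $\nu(f^2)=\infty$, we also have $B^2\chi(B)\to\infty$.

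\step{1}{If $\sup_nn\chi(B_n)<\infty$, then $\D(\bS_nf/B_n,\bS_n^*f/B_n)\to0$.}
The assumption forces $B_n\to\infty$. Then $B_n^2\chi(B_n)\to\infty$, and so $\sqrt n/B_n\to0$. Thus $(f\1_W/B_n)$ is a $W$-array, and Theorem~\ref{thm:A} applies to it.

The observable $f\1_{W^c}$ is tame outside $W$, and it lies in $L^2(\nu)$ by~\eqref{eq:kac}. By Proposition~\ref{prop:clt} and Donsker's theorem, both $\|\oS_n(f\1_{W^c})\|/B_n$ and $\|\oS_n^*(f\1_{W^c})\|/B_n$ tend to $0$ in probability. This proves Step~1.

\step{2}{There is $B_0$ such that, for all $B\ge B_0$ and $r,n\ge1$,}
\begin{equation}\label{eq:anti}
\sup_t\Prob(|S_n^*f-t|\le rB)\le Cr\,(n\chi(B))^{-1/2}.
\end{equation}
Choose $a$ with $\nu(|f|\le a)\ge1/2$. If $|f(Y_0)|\ge2a$ and $|f(Y_1)|\le a$, then $|\zeta|\ge|f(Y_0)|/2$. Hence, for large $B$,
$$
\EE[B^2\wedge\zeta^2]\ge\tfrac18\big(B^2\chi(B)-4a^2\big)\ge\tfrac1{16}B^2\chi(B).
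$$
Now~\eqref{eq:anti} follows from~\eqref{eq:esseen}.

\step{3}{We prove (i) and (ii).}
Fix $K>0$. For large $n$, choose $B_n$ with $n\chi(B_n)=K$. By Step~1, there are couplings in which $|S_nf-S_n^*f|\le B_n$ with probability tending to $1$. By~\eqref{eq:anti}, the Kolmogorov distance is at most $o(1)+CK^{-1/2}$. Letting $K\to\infty$ proves (i).

In (ii), tightness gives $r\ge1$ such that $\Prob(|S_n^*f-A_n|\le rB_n)\ge1/2$ for all $n$. By~\eqref{eq:anti}, the sequence $n\chi(B_n\vee B_0)$ is bounded. Thus $B_n>B_0$ for large $n$, and Step~1 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:clt} gives (i), and also (ii) when $\nu(f^2)<\infty$. Suppose that $\nu(f^2)=\infty$. The Kolmogorov distance is invariant under affine changes of variable. By Theorem~\ref{thm:B}(i), the sequence $(S_nf-A_n)/B_n$ converges in law if and only if $(S_n^*f-A_n)/B_n$ does, and the limits agree. This proves (ii).

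For independent, identically distributed summands, convergence of the sums to a non-degenerate law implies~\eqref{eq:J1}, by Skorokhod's theorem~\cite[Theorem~16.14]{Kallenberg}. Theorem~\ref{thm:B}(ii) transfers this to the conditioned chain.
\end{proof}

\section{Necessity of the non-clustering condition}\label{sec:necessity}

\subsection{Returns to small sets}

\begin{lemma}\label{lem:cluster}
Suppose that \ref{W1} fails. There exist $c>0$ and sets $W\supset H_1\supset H_2\supset\cdots$ with empty intersection and $a_k:=\nu(H_k)>0$ that have the following property. Let $\e>0$ and $m_k:=\lfloor\e/a_k\rfloor$. Let $s\in(0,1]$, and let $\phi_k:M\to[0,1]$ satisfy $\phi_k\ge s$ on $H_k$. Then, as $k\to\infty$,
\begin{equation}\label{eq:deficit}
\QQ_\nu\Big[1-\prod_{j<m_k}(1-\phi_k(X_j))\Big]\le m_k\nu(\phi_k)-cs^2\e+o(1).
\end{equation}
\end{lemma}

\begin{proof}
There exist $c>0$ and sets $A_k\subset W$ such that $0<\nu(A_{k+1})\le\nu(A_k)/2$ and
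$$
\QQ_\nu(X_0\in A_k,\ X_T\in A_k)\ge2c\nu(A_k).
$$
Let $H_k$ be $\bigcup_{l\ge k}A_l$ with the null set $\limsup_lA_l$ removed. Then $a_k\le2\nu(A_k)$, and so $\QQ_\nu(X_0\in H_k,\,X_T\in H_k)\ge ca_k$.

Let $J_k$ be the number of $j<m_k$ such that $X_j\in H_k$ and the next visit to $W$ occurs in $H_k$ before time $m_k$. By stationarity,
$$
\QQ_\nu[J_k]\ge\sum_{j<m_k}\big(ca_k-\QQ_\nu(X_0\in H_k,\ T\ge m_k-j)\big)\ge cm_ka_k-\QQ_\nu[T\1_{H_k}(X_0)].
$$
The right-hand side tends to $c\e$, because $\QQ_\nu[T\1_W(X_0)]=1$ by~\eqref{eq:kac}. Finally,
$$
1-\prod_{j<m_k}(1-\phi_k(X_j))=\sum_{j<m_k}\phi_k(X_j)\prod_{j<i<m_k}(1-\phi_k(X_i))\le\sum_{j<m_k}\phi_k(X_j)-s^2J_k.
$$
Taking expectations proves~\eqref{eq:deficit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Passing to a subsequence, we may assume that $a_0:=\nu(W)>a_1>a_2>\cdots$. Put $H_0:=W$. Fix $\e>0$ with $(1-c)\e<1-e^{-\e}$. After a further extraction, the integers $m_k$ are positive and strictly increasing.

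Let $E_k$ be the event that the sequence under consideration visits $H_k$ before time $m_k$. Since $\1_{H_k}\to0$ pointwise, Lemma~\ref{lem:transfer} and~\eqref{eq:deficit} with $\phi_k=\1_{H_k}$ give
\begin{equation}\label{eq:gap}
\limsup_k\PP_{x,m_k}(E_k)\le(1-c)\e<1-e^{-\e}.
\end{equation}
For $(Y_j)$, the probability of $E_k$ tends to $1-e^{-\e}$. This proves (i), with $U_{m_k}:=H_k$ and $U_n:=\varnothing$ for all other $n$.

For (ii), put $w_0:=1$ and choose $w_k>m_kw_{k-1}$ with $w_k^2a_k\ge k$. Let $f:=\sum_{k\ge1}w_k\1_{H_k\setminus H_{k+1}}$. Then $\nu(f^2)=\infty$ and $\{S_{m_k}f\ge w_k\}=E_k$, for both the chain and the independent sequence. So~\eqref{eq:gap} proves (ii).

For (iii), the absence of atoms provides a function $V$ on $W$ that maps each $H_k\setminus H_{k+1}$, $k\ge0$, into $(a_{k+1},a_k]$ and sends $\nu$ to Lebesgue measure there. Let $f:=V^{-1/\alpha}$ on $W$ and $f:=0$ elsewhere. Then $\nu(f>t)=t^{-\alpha}$ for large $t$, and $H_k=\{f\ge a_k^{-1/\alpha}\}$.

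Suppose that~\eqref{eq:J1} holds. We may take $B_n=n^{1/\alpha}$, and then $A_n=o(nB_n)$. The largest jump is a continuous functional for the $J_1$ topology. Hence $\max_{j<n}f(X_j)/n^{1/\alpha}$ converges to the law with distribution function $\exp(-y^{-\alpha})$. This gives $\PP_{x,m_k}(E_k)\to1-e^{-\e}$, contradicting~\eqref{eq:gap}.

Finally, let $\alpha<1$ and $\Gamma:=\Gamma(1-\alpha)$. The limit of $S_n^*f/n^{1/\alpha}$ has Laplace transform $\exp(-\Gamma t^\alpha)$. Suppose that $S_nf/n^{1/\alpha}$ has the same limit under $\PP_{x,n}$, and hence under $\QQ_\nu$ by Lemma~\ref{lem:transfer}. Apply~\eqref{eq:deficit}, now for an arbitrary $\e>0$, with
$$
\phi_k:=1-\exp(-a_k^{1/\alpha}f)\qquad\text{and}\qquad s:=1-e^{-1}.
$$
Since $\nu(\phi_k)/a_k\to\Gamma$, we obtain $1-e^{-\e\Gamma}\le\e(\Gamma-cs^2)$. This is false for small $\e$.
\end{proof}

\subsection{The second moment of the return time}

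\begin{proof}[Proof of necessity in Theorem~\ref{thm:A}]
Assume~\eqref{eq:coupling} for all $W$-arrays. Theorem~\ref{thm:D}(i) gives \ref{W1}, so Lemmas~\ref{lem:operator} and~\ref{lem:mart} are available. We prove \ref{W2} in two steps, working under $\QQ_W$. Put $a:=\QQ_W[T]=1/\nu(W)$.

\step{1}{The return times fluctuate on the scale $\sqrt n$ at most.}
For every sequence $\e_n\to0$, the functions $h_n:=\e_nn^{-1/2}\1_W$ form a $W$-array, and $\|\oS_n^*h_n\|\to0$ in probability. By~\eqref{eq:coupling} and Lemma~\ref{lem:transfer}, $\|\oS_nh_n\|\to0$ in probability as well. As $(\e_n)$ is arbitrary, the sequence $\max_{k\le n}|N_k-k\nu(W)|/\sqrt n$ is tight.

We have $N_{T_l}=l$ and $T_n/n\to a$ almost surely. So there is $C_0>0$ such that the event
$$
G_n:=\Big\{\max_{l\le n}|T_l-al|\le C_0\sqrt n\Big\}
$$
has probability at least $1/2$ for large $n$. On $G_n$, and for large $n$, we have $T_i-T_{i-1}\le c_n:=3C_0\sqrt n$ for all $i\le n$.

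\step{2}{If $\QQ_W[T^2]=\infty$, the truncated return times fluctuate on a larger scale.}
Put $t_{n,i}:=(T_i-T_{i-1})\wedge c_n$ and $s_n:=\|t_{n,1}\|_2$, so that $s_n\to\infty$. The function $\psi_n(y):=\QQ_y[t_{n,1}]$ satisfies $\|\psi_n\|_2\le s_n$ and $\nu_W(\psi_n)\le a$. By Lemma~\ref{lem:operator}(ii), $\|\cR\psi_n\|_2=o(s_n)$. The variables
$$
\Delta_{n,i}:=t_{n,i}+\psi_n(\xi_i)-\psi_n(\xi_{i-1})-\cR\psi_n(\xi_{i-1})
$$
are martingale differences bounded by $2c_n$. Since $t_{n,1}$ and $\psi_n$ are non-negative, their variance satisfies
$$
\sigma_n^2=\|t_{n,1}+\psi_n(\xi_1)\|_2^2-\|\psi_n+\cR\psi_n\|_2^2\ge s_n^2-2\|\psi_n\|_2\|\cR\psi_n\|_2-\|\cR\psi_n\|_2^2=(1-o(1))s_n^2.
$$
In particular, $c_n=o(\sigma_n\sqrt n)$. By~\eqref{eq:max}, for each $t>0$ the variance of $\sum_{i\le nt}\Delta_{n,i}^2$ is at most $Cntc_n^2\sigma_n^2=o(n^2\sigma_n^4)$. Hence $\sum_{i\le n}\Delta_{n,i}/(\sigma_n\sqrt n)$ converges in law to $\mathcal N(0,1)$.

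Again by~\eqref{eq:max}, the sum $\sum_{i<n}\cR\psi_n(\xi_i)$ is within $o(\sigma_n\sqrt n)$ of its mean, in probability. Also $0\le\psi_n\le c_n$. It follows that
$$
\frac1{\sigma_n\sqrt n}\sum_{i\le n}\big(t_{n,i}-\QQ_W[t_{n,1}]\big)\xrightarrow[d]{n\to\infty}\mathcal N(0,1).
$$
On $G_n$, however, $\sum_{i\le n}t_{n,i}=T_n$ lies in a deterministic interval of length $2C_0\sqrt n=o(\sigma_n\sqrt n)$. This forces $\QQ_W(G_n)\to0$, contradicting Step~1.
\end{proof}

\appendix
\section{Conditional means of \texorpdfstring{$\nu$}{nu}-integrable observables}\label{app}

Assume Hypothesis~H, and let $h\in L^1(\mu)$ vanish on $Z$. It is shown in~\cite{BC} that $S_nh/n\to\nu(h)$ in conditional mean for $\nu$-almost every starting point. The last remark of~\cite[\S2]{BC} leaves open whether $h\in L^1(\nu)$ is enough for this, or for the convergence of the conditional expectations. Both statements fail.

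\begin{proposition}
There exist a chain satisfying Hypothesis~H and a non-negative $h\in L^1(\nu)$, vanishing on $Z$, such that $\EE_x[S_nh\mid\tau>n]=\infty$ for every $x\in M\setminus Z$ and every $n\ge4$.
\end{proposition}

\begin{proof}
Take the chain of Example~\ref{ex:cluster}. Let $h(y_k):=k^2$ and $h:=0$ elsewhere. Since $\nu(\{y_k\})$ is proportional to $k^{-4}$, we have $h\in L^1(\nu)$. For $x\ne z$ and $n\ge4$, we have $\cP^{n-2}(x,\{o\})>0$, and therefore
$$
\EE_x\big[h(X_{n-1})\1_{\{\tau>n\}}\big]\ge\cP^{n-2}(x,\{o\})\sum_{k\ge1}\frac1{4k^2}\cdot k^2\cdot\frac1k=\infty.\qedhere
$$
\end{proof}

\end{document}
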